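\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Explicit extremal quasiconvex quadratic forms in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the extremal, non-polyconvex $3\times3$ quadratic form of Choi--Lam and Harutyunyan--Milton to all dimensions. We classify the extremals on $n\times n$ matrices that share its axis-reflection symmetry and its cyclic pattern of entries: the non-polyconvex ones come from the centered simplices in the unit ball of $\R^{n-1}$ with at most one vertex off the sphere. We also give an explicit nondegenerate extremal on $N\times n$ matrices for all $N,n\geq3$. The generalized Choi forms and maps with parameters $(n,k)$ are shown to be extremal exactly when $k=1$, which disproves and corrects a conjecture of Bera, Sarbicki and Chru\'sci\'nski. Finally, we prove that every non-polyconvex extremal quadratic form remains extremal among all rank-one convex functions, quadratic or not.
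\end{abstract}

\section{Introduction}
\label{sec:intro}

Quasiconvexity goes back to Morrey \cite{Mor} and polyconvexity to Ball \cite{Ball}. For a quadratic form $f$ on $\R^{N\times n}$ both notions can be read off from the biquadratic form $f(x,y)=f(x\otimes y)$. Namely, $f$ is quasiconvex if and only if $f(x,y)\geq0$, and it is polyconvex if and only if $f(x,y)$ is a sum of squares of bilinear forms. The two conditions agree when $\min(N,n)\leq2$, and only then \cite{Terp}. A null-Lagrangian is a linear combination of $1$ and the minors of $\xi\in\R^{N\times n}$, or equivalently a function that is affine on all rank-one lines. In particular, a quadratic form is a null-Lagrangian precisely when $f(x,y)\equiv0$. We refer to \cite[Chapter 5]{Dac} for these facts.

We use two notions of extremality, the first of which is due to Milton \cite{Mil90}.

\begin{Definition}
A quasiconvex quadratic form $f$ is a weak extremal if there is no linear form $\ell\neq0$ such that $f-\ell^2$ is quasiconvex.
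\end{Definition}

\begin{Definition}
A quasiconvex quadratic form $f$, other than a null-Lagrangian, is an extremal if in every decomposition $f=f_1+f_2$ into quasiconvex quadratic forms, $f_1$ is a multiple of $f$ plus a null-Lagrangian.
\end{Definition}

An extremal that is not polyconvex is also a weak extremal. The main theorem of Harutyunyan and Milton \cite{HM} says that
\begin{equation}
\label{Q}
Q(\xi)=2(\xi_{11}^2+\xi_{22}^2+\xi_{33}^2)-(\Tr\xi)^2+\xi_{12}^2+\xi_{23}^2+\xi_{31}^2
\end{equation}
is a non-polyconvex extremal on $\R^{3\times3}$. In the language of biquadratic forms this had been found by Choi and Lam \cite{CL}; see also Osaka \cite{Osaka}. Much more is now known about $3\times3$ matrices. Harutyunyan and Hovsepyan \cite{HH}, continuing \cite{HM2}, deduced extremality from properties of the determinant of the acoustic tensor. Blekherman, Rai\c t\u a, Shankar and Sinn \cite{BRSS} proved that non-polyconvex weak extremals are extremals. Further explicit families were given by Buckley and \v Sivic \cite{BS} and by Harutyunyan and Amirkhanyan \cite{HA}. These theorems concern dimension three, and they exclude only quadratic summands. In this paper we remove both restrictions from the theorem of \cite{HM}.

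In section~\ref{sec:simplex} we consider, for any $n\geq3$, all forms with axis-reflection symmetry that involve the same pattern of entries as $Q$, namely
\begin{equation}
\label{class}
f(\xi)=q(\xi_{11},\dots,\xi_{nn})+\sum_{i=1}^n b_i\xi_{i,i+1}^2,
\end{equation}
where $q$ is an arbitrary quadratic form and indices are taken modulo $n$. Call a simplex $\Delta\subset\R^{n-1}$ with affinely independent vertices $\nu_1,\dots,\nu_n$ \emph{admissible} if $\sum\nu_i=0$ and $|\nu_i|\leq1$ for all $i$. The equations $\xi_{ii}=\alpha+\nu_i\cdot\zeta$, $i=1,\dots,n$, determine $\alpha\in\R$ and $\zeta\in\R^{n-1}$ as linear functions of $\xi$, and we put
$$
Q_\Delta(\xi)=n|\zeta|^2-n\alpha^2+\sum_{i=1}^n\xi_{i,i+1}^2 .
$$
Two forms are \emph{diagonally equivalent} if they differ by a substitution $\xi\mapsto D_1\xi D_2$ with invertible diagonal matrices $D_1,D_2$. This preserves all the properties defined above.

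\begin{Theorem}
\label{th:simplex}
Let $n\geq3$.
\begin{itemize}
\item[(i)] A non-convex form (\ref{class}) is quasiconvex if and only if it is diagonally equivalent to $Q_\Delta+c\sum_i\xi_{i,i+1}^2$ for an admissible simplex $\Delta$ and some $c\geq0$.
\item[(ii)] None of these forms is polyconvex.
\item[(iii)] Such a form is an extremal if $c=0$ and at least $n-1$ vertices of $\Delta$ lie on the unit sphere. Otherwise it is not even a weak extremal.
\end{itemize}
\end{Theorem}

Up to rotations, the simplices in (iii) depend on $(n-1)(n-2)/2$ parameters. For $n=3$ the forms $Q_\Delta$ belong to the family with seven zeros studied in \cite{BS}, and the inscribed equilateral triangle gives (\ref{Q}).

In section~\ref{sec:rect} we turn to rectangular matrices. An extremal can always be regarded as a form on larger matrices, so one should ask for examples that use all the variables. We call a quasiconvex form $f$ \emph{nondegenerate} if $f(\cdot,y)$ is positive definite for some $y$ and $f(x,\cdot)$ is positive definite for some $x$. By transposition we may assume $N\geq n\geq3$. Put $m=n-1$, $p=N-m$, and
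\begin{equation}
\label{zu}
z_i=\xi_{ii},\quad u_i=\xi_{i,i+1}\quad(i\leq m),\qquad
z_n=(\xi_{nn},\dots,\xi_{Nn}),\quad u_n=(\xi_{n1},\dots,\xi_{N1}).
\end{equation}
Thus $z_n,u_n\in\R^p$. Let $h_j(s,t)=\sum_{i=0}^js^it^{j-i}$ and $s_a=\kappa a$, and define $p\times p$ matrices by
\begin{equation}
\label{AB}
A_{ab}=\frac{m\,s_as_b\,h_{m-2}(s_a,s_b)}{h_{m-1}(s_a,s_b)},\qquad
B_{ab}=\frac{m}{h_{m-1}(s_a,s_b)}.
\end{equation}
The matrix $A$ is proportional to $\kappa>0$, and we will see that it is positive definite. We fix $\kappa$ by the condition $\one\cdot A^{-1}\one=1/(m-1)$, where $\one=(1,\dots,1)$.

\begin{Theorem}
\label{th:rect}
For all $N\geq n\geq3$ the quadratic form
$$
R_{N,n}(\xi)=\sum_{i=1}^m(mz_i^2+u_i^2)-\sigma^2-2\sigma\,(\one\cdot z_n)+z_n\cdot Az_n+u_n\cdot Bu_n,
\qquad\sigma=\sum_{i=1}^mz_i,
$$
is a nondegenerate extremal that is not polyconvex. It involves $2N$ entries of $\xi$, and no nondegenerate weak extremal involves fewer.
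\end{Theorem}

This covers every size in which a non-polyconvex quasiconvex form exists. For instance,
\begin{align*}
R_{4,3}(\xi)={}&(\xi_{11}-\xi_{22})^2-2(\xi_{11}+\xi_{22})(\xi_{33}+\xi_{43})+\tfrac32\xi_{33}^2+4\xi_{33}\xi_{43}+3\xi_{43}^2\\
&+\xi_{12}^2+\xi_{23}^2+\tfrac23\xi_{31}^2+\tfrac89\xi_{31}\xi_{41}+\tfrac13\xi_{41}^2 .
\end{align*}

Section~\ref{sec:cyclic} deals with the classical generalizations of $Q=f_{3,1}$ that keep both its cyclic and its axis-reflection symmetry:
$$
f_{n,k}(\xi)=(n-k)\sum_{i=1}^n\xi_{ii}^2-(\Tr\xi)^2+\sum_{i=1}^n\sum_{j=1}^k\xi_{i,i+j}^2,\qquad1\leq k\leq n-2 .
$$
They come from the generalized Choi maps on complex $n\times n$ matrices,
$$
\tau_{n,k}(X)=\diag\big((n-k)X_{ii}+X_{i+1,i+1}+\dots+X_{i+k,i+k}\big)-X .
$$
These maps are positive by work of Tanahashi and Tomiyama \cite{TT} for $k=1$ and of Yamagami \cite{Yam} in general. A positive map is \emph{extremal} if it spans an extreme ray of the cone of positive maps, and \emph{optimal} if no nonzero completely positive map can be subtracted from it within that cone. Ha \cite{Ha} proved that $\tau_{3,1}$ is extremal, and the case $(n,k)=(4,1)$ was examined by Ha and Yu \cite{HY}. Bera, Sarbicki and Chru\'sci\'nski \cite{BSC} proved that $\tau_{n,k}$ is optimal if $\gcd(n,k)=1$. They conjectured that it is then also extremal \cite[Conjecture 2]{BSC}, and that it is not optimal otherwise (the first assertion of \cite[Conjecture 4]{BSC2}). We decide these questions for all $n$ and $k$.

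\begin{Theorem}
\label{th:cyclic}
Let $1\leq k\leq n-2$.
\begin{itemize}
\item[(i)] $f_{n,k}$ is an extremal if and only if $k=1$.
\item[(ii)] $f_{n,k}$ is a weak extremal if and only if $\gcd(n,k)=1$ and $k<n/2$.
\item[(iii)] $\tau_{n,k}$ is extremal if and only if $k=1$, and optimal if and only if $\gcd(n,k)=1$.
\end{itemize}
\end{Theorem}

Finally, in section~\ref{sec:general} we allow summands that are not quadratic. Let $\Omega\subset\R^{N\times n}$ be a nonempty connected open set. We call $g\colon\Omega\to\R$ a \emph{summand} of $f$ on $\Omega$ if both $g$ and $f-g$ are rank-one convex on $\Omega$. No smoothness or growth of $g$ is assumed.

\begin{Theorem}
\label{th:general}
Let $f$ be a quasiconvex quadratic form on $\R^{N\times n}$ that is not a null-Lagrangian.
\begin{itemize}
\item[(i)] $f$ is a non-polyconvex extremal if and only if every summand of $f$ on $\Omega$ is a multiple of $f$ plus a null-Lagrangian.
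\item[(ii)] $f$ is a weak extremal if and only if every summand of $f$ on $\R^{N\times n}$ is a quadratic form plus a null-Lagrangian.
\item[(iii)] If $f$ is a non-polyconvex extremal, then $f^+=\max(f,0)$ spans an extreme ray of the cone of all nonnegative rank-one convex functions.
\end{itemize}
\end{Theorem}

Part (iii) is a counterpart of Guerra's theorem \cite{Gue}, conjectured by \v Sver\'ak, that truncated minors are extremal in this cone. Since quasiconvex functions are rank-one convex, part (i) has the following consequence, which strengthens \cite{HM} already for $3\times3$ matrices.

\begin{Corollary}
The forms $Q$, $f_{n,1}$, $R_{N,n}$ and the extremals of Theorem~\ref{th:simplex} are extremal, modulo null-Lagrangians, in the cone of all quasiconvex functions.
\end{Corollary}

We do not classify the extremals outside the families considered here.

\section{Dominated quadratic forms}
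\label{sec:dom}

Let $f$ be a quasiconvex quadratic form. We say that a quadratic form $g$ is \emph{dominated} by $f$ if $|g(x,y)|\leq Cf(x,y)$ for some $C$ and all $x,y$. Such forms make up a linear space. Since $2Cf=(Cf+g)+(Cf-g)$, a form $f$ other than a null-Lagrangian is an extremal if and only if it dominates only its own multiples, modulo null-Lagrangians. It is a weak extremal if and only if it dominates no nonzero square. We will often use the following observation: if smooth functions satisfy $|g|\leq Cf$, then $g$ and its first derivatives vanish at each zero of $f$, because $Cf\pm g$ have a minimum there.

The first lemma is a version of the usual Newton polytope argument \cite{Rez}; compare Step 1 in \cite{HM}.

\begin{Lemma}
\label{lem:support}
If $f$ depends only on the entries $\xi_{ij}$ with $(i,j)\in E$, then so does every form $g$ dominated by $f$, after adding a null-Lagrangian.
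\end{Lemma}

\begin{proof}
Suppose that $x_ix_ky_jy_l$ occurs in $g(x,y)$ and is not a product of two entries from $E$. Then $E$ misses one of $(i,j),(k,l)$ and one of $(i,l),(k,j)$. By symmetry, including that between rows and columns, we may assume that it misses $(i,j)$ and $(i,l)$. Set all variables other than $x_i,x_k,y_j,y_l$ equal to zero. Then $f$ does not depend on $x_i$. Hence the polynomial $g$ is bounded in $x_i$, and so does not depend on it either, a contradiction.
\end{proof}

In the notation (\ref{zu}), call $q(z)+\sum_{i=1}^nb_i(u_i)$ a \emph{cycle form} if $q$ and the $b_i$ are quadratic forms. For $N=n$ these are the forms (\ref{class}). If $\xi=x\otimes y$ and no $y_i$ is zero, then
\begin{equation}
\label{rho}
u_i=\rho_iz_i,\qquad\rho_i=y_{i+1}/y_i,\qquad\rho_1\cdots\rho_n=1 .
\end{equation}
Every $z\in\R^N$ and every $\rho$ with product $1$ arise in this way. As these matrices are dense among the rank-one matrices, we may work with the variables $(z,\rho)$.

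\begin{Lemma}
\label{lem:cycle}
Let $f$ be a quasiconvex cycle form that vanishes at points $P_a=(z^a,\rho^a)$, $a=1,\dots,p$. Assume that $z_i^a\neq0$ for $i\leq m$, and that $z_n^1,\dots,z_n^p$ is a basis of $\R^p$. Then every form $g$ dominated by $f$ is, modulo a null-Lagrangian, a cycle form $q'(z)+\sum b_i'(u_i)$ such that $b'_1(u_1)=\dots=b'_n(u_n)$ at each $P_a$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:support} we may take $g$ to be a quadratic form in $(z,u)$. Write $g=\sum_Ig_I$, where $g_I$ collects the monomials whose degree in $u_i$ is odd exactly for $i\in I$. Then $g_\emptyset$ is a cycle form, and $g_I=0$ for $|I|>2$. The sign changes $\rho_i\mapsto\epsilon_i\rho_i$ with $\prod\epsilon_i=1$ preserve $f$. On this group the characters $\prod_{i\in I}\epsilon_i$ and $\prod_{i\in J}\epsilon_i$ coincide only if $J$ is $I$ or its complement $I^c$. Averaging $g$ against a character, we find that $g_I+g_{I^c}$ is dominated by $f$.

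Let $1\leq|I|\leq2$ and choose $i\in I$, $j\notin I$. Starting from $P_a$, replace $(\rho_i,\rho_j)$ by $(t\rho_i,\rho_j/t)$. The resulting function $tg_I(P_a)+t^{-1}g_{I^c}(P_a)$ has a double zero at $t=1$, so $g_I(P_a)=0$. If $I=\{i,l\}$ with $i<l$, then $g_I$ is $u_i$ times a linear form in $u_l$, and the assumptions on the $P_a$ give $g_I=0$.

As $n\geq3$, each $g_{\{i\}}$ is now dominated by $f$ on its own. On rank-one matrices it equals $\rho_ih(z)$, where the quadratic form $h$ vanishes on the subspace $\{z_i=0\}$. The vectors $z^a$ lie in the kernel of $h$, and together with that subspace they span $\R^N$. Thus $h=0$, and $g-g_\emptyset$ is a null-Lagrangian. Differentiating $g_\emptyset$ along the same variation of $(\rho_i,\rho_j)$ gives $b_i'(u_i)=b_j'(u_j)$ at $P_a$.
\end{proof}

\section{Quadratic forms with axis-reflection symmetry}
\label{sec:simplex}

\textbf{Proof of Theorem~\ref{th:simplex}.} Here $p=1$. A quasiconvex form (\ref{class}) has $b_i=f(e_i,e_{i+1})\geq0$. Assuming this, put $\beta=(b_1\cdots b_n)^{1/n}$. By (\ref{rho}) and the inequality of arithmetic and geometric means,
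\begin{equation}
\label{inf}
\inf_\rho f(z,\rho)=q(z)+n\beta|z_1\cdots z_n|^{2/n},
\end{equation}
and $f$ is quasiconvex if and only if the right hand side is nonnegative.

\textbf{Step 1.} \emph{$Q_\Delta$ is quasiconvex if $\Delta$ is admissible.} We need $\alpha^2-|\zeta|^2\leq|z_1\cdots z_n|^{2/n}$ for $z_i=\alpha+\nu_i\cdot\zeta$. It suffices to treat $\alpha=1$ and $0<r=|\zeta|<1$. The numbers $a_i=\nu_i\cdot\zeta$ lie in $[-r,r]$ and have sum zero. On this interval the concave function $\log(1+a)$ lies above its chord, whose value at $0$ is $\frac12\log(1-r^2)$. Hence $\sum\log z_i\geq\frac n2\log(1-r^2)$, as required.

\textbf{Step 2.} \emph{The converse in (i).} Let $f$ be quasiconvex and not convex. Then $q$ takes negative values. By (\ref{inf}) we have $\beta>0$, and the cone $\{q<0\}$ meets no coordinate hyperplane. It therefore contains no punctured plane through the origin, so $q$ has exactly one negative eigenvalue. It contains no affine line either, so $q$ has trivial kernel. Thus $\{q<0\}=K\cup(-K)$ for an open convex elliptic cone $K$. After changing the signs of some $x_i$, the cone $K$ lies in the positive orthant.

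Consider on $K$ the function $H(z)=z_1\cdots z_n\,(-q(z))^{-n/2}$, which is homogeneous of degree zero. At a nonzero boundary point $K$ has only one supporting hyperplane, so at most one coordinate vanishes there. Moreover, $q(z-z_je_j)\geq0$ gives $-q(z)\leq Cz_j$ for all $j$ and all unit vectors $z\in K$. Consequently $H\geq C^{-1}(-q)^{1-n/2}$ on these vectors, and $H$ tends to infinity at the boundary. So $H$ attains its minimum in $K$.

Rescale the $x_i$ so that the minimum is attained at $\one$ and $q(\one)=-n$. The equation $\nabla H(\one)=0$ says that $\one$ is an eigenvector of the matrix of $q$, with eigenvalue $-1$. Hence $q$ is positive definite on $\one^\perp$. Choose an isomorphism $\zeta\mapsto(\nu_i\cdot\zeta)_{i=1}^n$ of $\R^{n-1}$ onto $\one^\perp$ under which $q$ becomes $n|\zeta|^2$. Then the $\nu_i$ span $\R^{n-1}$, their sum is zero, and $q=n|\zeta|^2-n\alpha^2$. The inclusion of $K=\{\alpha>|\zeta|\}$ in the orthant means that $|\nu_i|\leq1$. A substitution $x_i\mapsto\lambda_ix_i$, $y_i\mapsto y_i/\lambda_i$ leaves $q$ unchanged and makes all the $b_i$ equal. Their common value is at least $1$, by (\ref{inf}) at $z=\one$. This proves (i).

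\textbf{Step 3.} \emph{Proof of (ii).} Suppose that a form (\ref{class}) satisfies $f(x,y)=\sum\ell_r(x\otimes y)^2$. Evaluating at $(e_i,e_j)$ shows that the $\ell_r$ involve only the entries $\xi_{ii}$ and $\xi_{i,i+1}$. The same is then true of the null-Lagrangian $f-\sum\ell_r^2$. For $n\geq3$ every $2\times2$ minor involves some other entry, and different minors have no common monomial. Hence $f=\sum\ell_r^2$ is convex. But $Q_\Delta+c\sum\xi_{i,i+1}^2$ equals $-n$ at the identity matrix.

\textbf{Step 4.} \emph{The condition in (iii) is necessary.} If $c>0$, we can subtract $c\xi_{12}^2$. If two vertices lie in the open ball, choose a unit vector $e\in\R^{n-1}$ orthogonal to the other $n-2$, and put $S=(I-t\,e\otimes e)^{1/2}$. For small $t>0$ the simplex $S^{-1}\Delta$ is admissible, and the corresponding coordinates are $(\alpha,S\zeta)$. By Step 1, the form $Q_\Delta-nt(e\cdot\zeta)^2=Q_{S^{-1}\Delta}$ is quasiconvex.

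\textbf{Step 5.} \emph{The condition in (iii) is sufficient.} Let $g$ be dominated by $Q_\Delta$, and apply Lemma~\ref{lem:cycle} with the zero $z=\rho=\one$. After subtracting a multiple of $Q_\Delta$ we have $g=q'(z)$. The gradient of $q'$ vanishes at $\one$, so $q'=\zeta\cdot L\zeta$ for a symmetric matrix $L$. The hyperplane $z_j=0$ is parametrized by $\zeta$, and on it (\ref{inf}) yields
$$
|\zeta\cdot L\zeta|\leq C\big(|\zeta|^2-(\nu_j\cdot\zeta)^2\big).
$$
If $|\nu_j|=1$, the right hand side vanishes at $\zeta=\nu_j$, and so $L\nu_j=0$. Any $n-1$ vertices span $\R^{n-1}$. Therefore $L=0$ and $Q_\Delta$ is an extremal. \qed

\medskip
For the regular inscribed simplex we have $\sum\nu_i\otimes\nu_i=\frac n{n-1}I$. Then $n|\zeta|^2-n\alpha^2=(n-1)|z|^2-(\sum z_i)^2$, that is, $Q_\Delta=f_{n,1}$.

\subsection{The special fields of $Q_\Delta$}

The sharp inequalities with non-affine boundary data found in \cite{HM} extend as well. Write $Q_\Delta(\xi)=\xi:T\xi$ with $T$ symmetric. For each $\epsilon\in\{\pm1\}^n$ we have $Q_\Delta(\epsilon,\epsilon)=0$, hence $(T(\epsilon\otimes\epsilon))\epsilon=0$. So for arbitrary $v_\epsilon\in C^2(\R)$ the potential $\underline u(x)=\sum_\epsilon v_\epsilon(\epsilon\cdot x)\epsilon$ satisfies $\operatorname{div}T\nabla\underline u=0$. Let $D$ be a bounded Lipschitz domain with outer normal $\mathbf n$, and let $u-\underline u\in W_0^{1,2}(D;\R^n)$. Integration by parts and quasiconvexity give
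$$
\int_DQ_\Delta(\nabla u)\ud x=\int_DQ_\Delta(\nabla\underline u)\ud x+\int_DQ_\Delta(\nabla u-\nabla\underline u)\ud x\geq\int_{\partial D}\underline u\cdot(T\nabla\underline u)\mathbf n\ud S,
$$
with equality for $u=\underline u$.

\section{Quadratic forms on rectangular matrices}
\label{sec:rect}

The matrix $B$ in (\ref{AB}) is the Loewner matrix \cite{Loe} of the function $\varphi(r)=mr^{1/m}$ at the points $r_a=s_a^m$. The next lemma rests on the standard integral representation of $\varphi$.

\begin{Lemma}
\label{lem:loewner}
The matrices $A$ and $B$ are positive definite, $A_{ab}+r_aB_{ab}=ms_a$, and
$$
v\cdot(A+rB)v\geq\max\big(m-1,\,mr^{1/m}\big)(\one\cdot v)^2\qquad\text{for all }r>0,\ v\in\R^p .
$$
\end{Lemma}

\begin{proof}
The identity follows from $h_{m-1}(s,t)=s^{m-1}+th_{m-2}(s,t)$. We have $\varphi(r)=\int_0^\infty\frac r{r+t}\ud\mu(t)$ with $\ud\mu=\frac m\pi\sin\frac\pi m\;t^{1/m-1}\ud t$. Since $B_{ab}$ is the divided difference of $\varphi$ at $r_a,r_b$, and $A_{ab}=\varphi(r_a)-r_aB_{ab}$, we get
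$$
B_{ab}=\int_0^\infty\frac{t\ud\mu}{(r_a+t)(r_b+t)},\qquad
A_{ab}=\int_0^\infty\frac{r_ar_b\ud\mu}{(r_a+t)(r_b+t)} .
$$
Put $X(t)=\sum_a\frac{r_av_a}{r_a+t}$ and $Y(t)=\sum_a\frac{v_a}{r_a+t}$. Then $v\cdot Av=\int X^2\ud\mu$ and $v\cdot Bv=\int tY^2\ud\mu$. Both are positive for $v\neq0$, whatever $\kappa>0$ is, because the $r_a$ are distinct. As $X+tY=\one\cdot v$, the Cauchy--Schwarz inequality gives $X^2+rtY^2\geq\frac r{r+t}(\one\cdot v)^2$. Integrating, we obtain the bound with $\varphi(r)$. Finally, $v\cdot Av\geq(\one\cdot v)^2/(\one\cdot A^{-1}\one)=(m-1)(\one\cdot v)^2$.
\end{proof}

\textbf{Proof of Theorem~\ref{th:rect}.} Write $R=R_{N,n}$.

\textbf{Step 1.} \emph{$R$ is quasiconvex.} Put $\omega=\one\cdot z_n$ and $\gamma=\max(m-1,m|\rho_n|^{2/m})$. By Lemma~\ref{lem:loewner},
$$
R(z,\rho)\geq\sum_{i=1}^m(m+\rho_i^2)z_i^2+(1+\gamma)\omega^2-(\sigma+\omega)^2 .
$$
By the Cauchy--Schwarz inequality this is nonnegative if $\sum_{i\leq m}\frac1{m+\rho_i^2}+\frac1{1+\gamma}\leq1$. Let $\theta$ be the mean of the $m$ numbers $\theta_i=\rho_i^2/(m+\rho_i^2)$. The condition then reads $\theta\geq1/(1+\gamma)$. It holds if $\sum\theta_i\geq1$, since $\gamma\geq m-1$. If $\sum\theta_i<1$, note that
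$$
\frac{\theta_i\theta_j}{(1-\theta_i)(1-\theta_j)}=\frac{\theta_i\theta_j}{1-(\theta_i+\theta_j)+\theta_i\theta_j}
$$
increases strictly when unequal $\theta_i,\theta_j$ are replaced by their mean. So for a given sum the product $\prod\theta_i/(1-\theta_i)$ is largest when all $\theta_i$ are equal. This product equals $m^{-m}\rho_n^{-2}$. Hence $\theta/(1-\theta)\geq1/(m|\rho_n|^{2/m})\geq1/\gamma$, which is the required condition.

\textbf{Step 2.} \emph{$R$ is an extremal.} Since $A_{aa}+r_aB_{aa}=ms_a$, the form $R$ vanishes at the points
$$
P_a:\qquad z_i=s_a,\quad\rho_i=s_a^{-1/2}\quad(i\leq m),\qquad z_n=e_a,\quad\rho_n=s_a^{m/2}.
$$
Let $g$ be dominated by $R$, and put $z'=(z_1,\dots,z_m)$. By Lemma~\ref{lem:cycle}, after subtracting a multiple of $R$ we have
$$
g=z'\cdot Lz'+2z'\cdot Ez_n+z_n\cdot(A'+\rho_n^2B')z_n,\qquad B'_{aa}=0,
$$
where $L,A',B'$ are symmetric and $E$ is an $m\times p$ matrix. Taking $z_n=0$ and $\rho_1,\dots,\rho_m\to0$ we get $|z'\cdot Lz'|\leq C(m|z'|^2-\sigma^2)$, so $L\one=0$. The derivative of $g$ in $z'$ at $P_a$ now gives $Ee_a=0$ for all $a$, so $E=0$. The derivative in $z_n$ gives $A'_{ab}+r_aB'_{ab}=0$ for all $a,b$. By symmetry, and because $r_a\neq r_b$ for $a\neq b$, it follows that $A'=B'=0$.

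It remains to show that $L=0$. Fix $j\leq m$, take $z_j=0$ and $z_n=(m-1)A^{-1}\one$, and let $\rho_i\to0$ for all $i\neq j$. Then $\one\cdot z_n=1$ and $z_n\cdot Az_n=m-1$, so
$$
|z'\cdot Lz'|\leq C\big(m|z'|^2-\sigma^2-2\sigma+m-1\big)\qquad\text{whenever }z_j=0 .
$$
The right hand side vanishes at $z'=\one-e_j$. Hence $(L(\one-e_j))_i=0$ for $i\neq j$. Together with $L\one=0$ this shows first that $L$ is diagonal and then that $L=0$.

\textbf{Step 3.} \emph{The remaining claims.} For $y=e_1+\dots+e_m$, the form $R(\cdot,y)$ is the sum of $\sum_{i<j\leq m}(x_i-x_j)^2$, of $\sum_{i<m}x_i^2$, and of the form $B$ in $(x_n,\dots,x_N)$. For $x=e_1+\dots+e_m$, the form $R(x,\cdot)$ is $\sum_{i<j\leq m}(y_i-y_j)^2+\sum_{i\geq2}y_i^2$. Both are positive definite, so $R$ is nondegenerate. A polyconvex extremal is a single square modulo null-Lagrangians, and is thus degenerate. So $R$ is not polyconvex.

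Lastly, a nondegenerate form $f$ involves every row. Suppose that $\xi_{ij}$ is the only entry of row $i$ that it involves. Then $f=a(\xi_{ij}+\ell)^2+f'$, where $a>0$ by nondegeneracy, and $\ell$, $f'$ do not depend on row $i$. Minimizing $f(x,y)$ over $x_i$ for $y_j\neq0$ shows that $f'$ is quasiconvex, so $f$ is not a weak extremal. Thus a nondegenerate weak extremal involves at least $2N$ entries. \qed

\section{Quadratic forms with cyclic symmetry}
\label{sec:cyclic}

In this section $m=n-k\geq2$, and $M=M_{n,k}$ is the circulant matrix given by
$$
(Mt)_i=mt_i+t_{i+1}+\dots+t_{i+k}.
$$
A \emph{window} is a set $U$ of $m$ cyclically consecutive indices, and $\one_U$ is its indicator vector. Yamagami's inequality \cite{Yam} states that $W(t)=\sum_it_i/(Mt)_i\leq1$ for positive $t$. We need to know all the ways in which $W$ can approach $1$. We therefore prove the inequality again, in a form involving the spectral radius $\spr$. The plan follows \cite{Yam}, and the treatment of interior points is an adaptation of an idea of Nowosad \cite{Now}.

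\begin{Lemma}
\label{lem:hessian}
If $k\geq1$ and $h\in\R^n$ is not constant, then $|M^Th|^2=|Mh|^2<n\,h\cdot Mh$.
\end{Lemma}

\begin{proof}
The equality holds because circulant matrices are normal. Let $J$ be either $\{1,\dots,k\}$ or $\{k+1,\dots,n-1\}$, and put $(Lh)_i=\sum_{j\in J}(h_i-h_{i+j})$. In the first case $Mh=nh-Lh$, and in the second $Mh=(\one\cdot h)\one+Lh$. In both cases $n\,h\cdot Mh-|Mh|^2=n\,h\cdot Lh-|Lh|^2$. Moreover,
$$
|Lh|^2\leq|J|\sum_i\sum_{j\in J}(h_i-h_{i+j})^2=2|J|\,h\cdot Lh .
$$
The double sum is positive, since $J$ contains $1$ or $n-1$. One of the two sets has $2|J|<n$.
\end{proof}

\begin{Lemma}
\label{lem:spr}
Let $k\geq0$. For $w\in[0,\infty)^n$ we have $\spr(\diag(w)M)\geq\sum w_i$. Equality can hold only if $w$ is a multiple of $\one$, or of $\one_U$ for a window $U$.
\end{Lemma}

\begin{proof}
Fix $m$ and use induction on $k$. For $k=0$ we have $n=m$ and $M=mI$, and the claim is clear. Let $k\geq1$.

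Suppose first that $w\neq0$ has a zero entry, say $w=(w',0)$. Then $\spr(\diag(w)M)=\spr(\diag(w')M')$, where $M'$ is $M$ without its last row and column. The matrix $M'$ is obtained from $M_{n-1,k-1}$ by adding $1$ in the positions $(i,i+k)$, $1\leq i\leq m-1$. So the inequality follows by induction, and equality forces $w'$ to be a multiple of $\one$ or of the indicator of a window modulo $n-1$. For $k=1$ this means that $w$ is a multiple of $\one_{\{1,\dots,m\}}$. For $k\geq2$, a constant $w'$ gives strict inequality by the Perron--Frobenius theorem, as $M_{n-1,k-1}$ is irreducible and differs from $M'$. A window modulo $n-1$ that is not a window modulo $n$ has the form $\{1,\dots,b\}\cup\{b+k,\dots,n-1\}$ with $1\leq b<m$. It carries the cycle
$$
1\to\dots\to b\to b+k\to\dots\to n-1\to1
$$
of unit entries of $M$. The corresponding submatrix thus has spectral radius at least $m+1$, and the inequality is again strict.

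Now suppose that the minimum of $\spr(\diag(w)M)/\sum w_i$ over nonzero $w\geq0$ is attained at a positive $w$. It suffices to show that $w$ is constant, for then the ratio is $1$. The positive $w$ with $\spr(\diag(w)M)=1$ are exactly the vectors $w_i=t_i/d_i$, where $t$ is positive and $d=Mt$. So we obtain a maximum point $t$ of $W$. Put $h_i=t_i/d_i^2$. The equation $\nabla W(t)=0$ reads $(M^Th)_i=1/d_i$. The second derivative of $W$ in the direction $\one$ is
$$
2n\sum_i\Big(\frac{nt_i}{d_i^3}-\frac1{d_i^2}\Big)=2n\big(n\,h\cdot M^Th-|M^Th|^2\big),
$$
and it is not positive. By Lemma~\ref{lem:hessian}, $h$ is constant. Hence so are $d$, $t$ and $w$.
\end{proof}

Let $\mathbb K$ be $\R$ or $\mathbb C$. For $x,y\in\mathbb K^n$ put $t_i=|y_i|^2$, $d=Mt$, $s=\sum x_iy_i$, and
$$
F(x,y)=\sum_id_i|x_i|^2-|s|^2=x^T\tau_{n,k}(yy^*)\bar x .
$$
For $\mathbb K=\R$ this is $f_{n,k}(x,y)$. The next lemma produces the forms that can be subtracted.

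\begin{Lemma}
\label{lem:stability}
Let $1\leq k\leq n-2$. Let $G(x,y)$ be a Hermitian form (for $\mathbb K=\R$, a quadratic form) in the quantities
\begin{equation}
\label{quantities}
x_iy_{i+j}\quad(1\leq j\leq k),\qquad\sum_iv_ix_iy_i\quad(v\in\R^n,\ v\cdot\one_U=0\text{ for all windows }U).
\end{equation}
If $G$ and its first derivatives vanish at all points $(\bar\epsilon,\epsilon)$ with $\epsilon\in\mathbb K^n$ and $|\epsilon_i|=1$, then $|G|\leq CF$ for some $C$.
\end{Lemma}

\begin{proof}
By continuity we may assume that all $y_i\neq0$. Put $w_i=t_i/d_i\leq1/m$, $\delta=1-\sum w_i$ and $\chi_i=x_i-s\bar y_i/d_i$. Since $\spr(\diag(w)M)=1$, Lemma~\ref{lem:spr} gives $\delta\geq0$. Expanding the squares shows that
$$
F=\sum_id_i|\chi_i|^2+\delta|s|^2 .
$$
As $t_{i+j}\leq d_i$, it follows that
\begin{equation}
\label{entries}
\Big|x_iy_{i+j}-\frac{s\,\bar y_iy_{i+j}}{d_i}\Big|\leq\sqrt F\qquad(0\leq j\leq k).
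\end{equation}
Suppose that the lemma fails, and take a sequence of points $(x,y)$ whose $l$-th term satisfies $|G|>lF$. We may assume that $w\to w^*$, and then $\spr(\diag(w^*)M)=1$. By Lemma~\ref{lem:spr} there are three cases. In each we will show that $G=O(F)$ along the sequence, which is a contradiction.

\textbf{Case 1.} $\sum w_i^*<1$. Then $|s|^2=O(F)$, and by (\ref{entries}) all the quantities (\ref{quantities}) are $O(\sqrt F)$.

\textbf{Case 2.} $w^*=\one_U/m$, say with $U=\{1,\dots,m\}$. For $i\leq m$ we have $w_i=1/(m+\eta_i)$, where $\eta_i=(t_{i+1}+\dots+t_{i+k})/t_i\to0$. For $i>m$ we have $d_i\geq t_1$. Therefore
$$
\sum_{i>m}w_i\leq\frac{\eta_mt_m}{t_1}\leq\eta_1\cdots\eta_m=o(\eta_m),
$$
because $m\geq2$. Thus $\delta=(m^{-2}+o(1))\sum_{i\leq m}\eta_i$ and $w-w^*=O(\delta)$. For $1\leq j\leq k$, the number $t_it_{i+j}/d_i^2$ is at most $\eta_i$ if $i\leq m$, and at most $w_i$ if $i>m$. In both cases it is $O(\delta)$, so $x_iy_{i+j}=O(\sqrt F)$ by (\ref{entries}). Likewise,
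$$
\sum_iv_ix_iy_i=s\,v\cdot(w-w^*)+O(\sqrt F)=O(\sqrt F).
$$

\textbf{Case 3.} $w^*=\one/n$. Normalize $\sum t_i=n$ and $|x|=1$. Any limit $t^*$ of $t$ satisfies $Mt^*=nt^*$, hence $t^*=\one$. So $t=\one+h$ with $h\to0$ and $\one\cdot h=0$. By Taylor's formula and Lemma~\ref{lem:hessian}, eventually
$$
\delta=n^{-3}\big(n\,h\cdot Mh-|Mh|^2\big)+O(|h|^3)\geq c|h|^2,\qquad c>0 .
$$
Since $G$ is bounded, $F\to0$. Hence $\chi\to0$ and $s$ stays away from zero, so we may rescale $x$ to have $s=n$. With $\epsilon_i=y_i/|y_i|$, the point $(x,y)$ is then within $O(|\chi|+|h|)$ of $(\bar\epsilon,\epsilon)$. Consequently $G=O(|\chi|^2+|h|^2)=O(F)$.
\end{proof}

\textbf{Proof of Theorem~\ref{th:cyclic}.}

\textbf{Step 1.} \emph{The conditions are necessary.} We apply Lemma~\ref{lem:stability} three times. If $k\geq2$, take
$$
G=\sum_i\big(|x_iy_{i+1}|^2-|x_iy_{i+2}|^2\big)=\sum_i(|x_i|^2-1)(t_{i+1}-t_{i+2}).
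$$
It vanishes to second order at the points $(\bar\epsilon,\epsilon)$. It changes sign, so it is not a multiple of $F$. Hence neither $f_{n,k}$ nor $\tau_{n,k}$ is extremal.

If $\gcd(n,k)>1$, take a real $v\neq0$ with period $\gcd(n,k)$ and sum zero, and let $G=|\sum v_ix_iy_i|^2$. This is the form of the completely positive map $X\mapsto\diag(v)X\diag(v)$. So $f_{n,k}$ is not a weak extremal and $\tau_{n,k}$ is not optimal.

If $k\geq n/2$, take $\mathbb K=\R$ and $G=(x_1y_{1+k}-x_{1+k}y_1)^2$. Both products are among (\ref{quantities}), since $m\leq k$. Again $f_{n,k}$ is not a weak extremal.

\textbf{Step 2.} \emph{Sufficiency in (i) and (ii).} The form $f_{n,1}$ is an extremal by Theorem~\ref{th:simplex}. Let $\gcd(n,k)=1$ and $k<n/2$, and let the square of $\ell=\sum\ell_{ij}\xi_{ij}$ be dominated by $f_{n,k}$. The zeros $(\epsilon,\epsilon)$ give $\ell_{ij}+\ell_{ji}=0$ for $i\neq j$. As $k<n/2$, one of $(e_i,e_j)$ and $(e_j,e_i)$ is also a zero. So $\ell=\sum v_i\xi_{ii}$. Now we argue as in \cite{BSC}. Take $x_i=r^{-i}$ and $y_i=r^i$ for $i\leq m$, with the other coordinates zero. Then $f_{n,k}(x,y)\to0$ as $r\to0$, so $v_1+\dots+v_m=0$. The same holds for every window. Hence $v$ has period $m$, so it is constant, and $v=0$.

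\textbf{Step 3.} \emph{Sufficiency in (iii).} Optimality for $\gcd(n,k)=1$ is the main theorem of \cite{BSC}. Let $k=1$, and suppose that $\Phi$ and $\tau_{n,1}-\Phi$ are positive maps. Then $G=x^T\Phi(yy^*)\bar x$ satisfies $0\leq G\leq F$. For fixed unimodular $\epsilon_i$, substitute $(\bar\epsilon_ix_i,\epsilon_iy_i)$ for $(x_i,y_i)$, with $x,y$ real. This turns $F$ into $f_{n,1}$. By (i) it turns $G$ into $\lambda f_{n,1}$, where $\lambda=G(e_1,e_2)$ does not depend on $\epsilon$. Thus $H=G-\lambda F$ vanishes after every such substitution.

The monomial $x_a\bar x_by_c\bar y_d$ becomes $x_ax_by_cy_d\,\bar\epsilon_a\epsilon_b\epsilon_c\bar\epsilon_d$. Distinct functions of this kind are linearly independent. Two different monomials give the same function only if they are $z_a\bar z_b$ and $z_b\bar z_a$, where $z_i=x_iy_i$. Hence $H=z^*Lz$ for a Hermitian matrix $L$, and $|H|\leq F$. The zero $x=y=\one$ gives $L\one=0$. If $z_j=0$, then as in (\ref{inf}) we get $|z^*Lz|\leq(n-1)|z|^2-|\sum z_i|^2$. The right hand side vanishes at $\one-e_j$, so $(L(\one-e_j))_i=0$ for $i\neq j$. It follows that $L=0$, and $\Phi=\lambda\tau_{n,1}$. \qed

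\section{Summands that are not quadratic}
\label{sec:general}

\textbf{Proof of Theorem~\ref{th:general}.}

\textbf{Step 1.} \emph{$f$ is a weak extremal if and only if all its summands on $\Omega$ are polynomials.} Suppose that $f-\ell^2$ is quasiconvex with $\ell\neq0$, and let $c\in\ell(\Omega)$. Both $g=((\ell-c)^+)^2$ and $\ell^2-g$ are convex. So $g$ is a summand of $f$, and it is not a polynomial on $\Omega$.

Conversely, let $f$ be a weak extremal and $g$ a summand. We use the classical Nullstellensatz argument for overdetermined systems; see e.g.\ \cite{Smith}. Let $V$ be the space of quadratic forms dominated by $f$, viewed as symmetric matrices of size $Nn$. Being rank-one convex, $g$ is continuous, and its mollifications $g_r$ satisfy
$$
0\leq D^2g_r(\xi)[\eta,\eta]\leq2f(\eta)\qquad\text{for all }\eta=x\otimes y .
$$
So $D^2g_r$ takes values in $V$. For each real symmetric matrix $S$ orthogonal to $V$, the function $g$ therefore solves $\sum S_{ab}\partial_a\partial_bg=0$ in the sense of distributions.

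Let $\ell\in\mathbb C^{Nn}$ be a common zero of the symbols $\sum S_{ab}\ell_a\ell_b$. Regard $\ell=\ell_1+i\ell_2$ as a linear form. The real and imaginary parts of $\ell^2$ belong to $V$. Hence $\ell_1^2+\ell_2^2=|\ell^2|\leq Cf$ on rank-one matrices, and so $\ell=0$. By the Nullstellensatz, the ideal generated by the symbols contains all monomials of some degree. All derivatives of $g$ of that order vanish, and since $\Omega$ is connected, $g$ is a polynomial.

\textbf{Step 2.} \emph{Proof of (ii).} Let $f$ be a weak extremal and $g$ a summand on the whole space. For rank-one $\eta$ the polynomial $\xi\mapsto D^2g(\xi)[\eta,\eta]$ is bounded, hence constant. So $g(\xi)-\frac12D^2g(0)[\xi,\xi]$ is affine on rank-one lines, and is a null-Lagrangian. The converse is contained in Step 1.

\textbf{Step 3.} \emph{Proof of (i).} Let $f$ be a non-polyconvex extremal and $g$ a summand on $\Omega$. By Step 1, $g$ is a polynomial. By extremality there is a polynomial $\lambda$ such that $D^2g(\xi)[\eta,\eta]=\lambda(\xi)f(\eta)$ for all rank-one $\eta$, first for $\xi\in\Omega$ and then for all $\xi$. Fix $\xi$ and put $\ell=D\lambda(\xi)$. Then
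\begin{equation}
\label{third}
D^3g(\xi)[\theta,\eta,\eta]=\ell(\theta)f(\eta)\qquad\text{for all }\theta\text{ and all rank-one }\eta .
\end{equation}
Take $\theta=\eta$, and differentiate along a curve $\eta=x(t)\otimes y(t)$. Using (\ref{third}) once more, with $\theta=\eta'$, we obtain
$$
3\ell(\eta')f(\eta)=\ell(\eta')f(\eta)+\ell(\eta)\,(f(\eta))' .
$$
This says that $f(x,y)/\ell(x\otimes y)^2$ is locally constant where it is defined. If $\ell\neq0$, then $f(x,y)$ is a multiple of a square, although $f$ is not polyconvex. So $\lambda$ is constant, and $g-\frac\lambda2f$ is a null-Lagrangian.

Conversely, if all summands have the stated form, then $f$ is an extremal. By Step 1 it is also a weak extremal, and so it is not polyconvex.

\textbf{Step 4.} \emph{Proof of (iii).} The function $f^+$ is rank-one convex, as a maximum of two such functions. We claim that $f$ has at least two positive eigenvalues. Otherwise $0\leq f(x,y)\leq\ell(x\otimes y)^2$ for a linear form $\ell\neq0$. Then $f(\cdot,y)$ is a multiple of $\ell(\cdot\otimes y)^2$ for each $y$, and likewise in the other variable. The ratio $f/\ell^2$ is thus locally constant in $(x,y)$, which is impossible as in Step 3. By the claim, the set $\{f>0\}$ is connected.

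Let $f^+=g_1+g_2$ with $g_1,g_2$ nonnegative and rank-one convex. Then $g_1=0$ on $\{f\leq0\}$, and by (i) we have $g_1=\lambda f+\Lambda$ on $\{f>0\}$ for a null-Lagrangian $\Lambda$. Fix a rank-one $\eta$ with $f(\eta)>0$. If $f(\xi)<0$, the line $\xi+\R\eta$ meets the boundary of $\{f>0\}$ at two points. By continuity $\Lambda$ vanishes at both, and it is affine on the line, so $\Lambda(\xi)=0$. The open set $\{f<0\}$ is nonempty, because $f$ is not convex. Hence $\Lambda=0$ and $g_1=\lambda f^+$. \qed

\end{document}
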